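\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pathto}{\rightsquigarrow}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ch}{ch}
\newcommand{\varbar}{\overline{\var}}

\begin{document}

\title{Boundary measurement Grassmannians in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
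We study the points of the real Grassmannian $\Gr_{k,n}$ which are boundary measurements of positively weighted networks on a surface of genus $g$ with connected boundary.
For all $k$, $n$, and $g$ we show that the closure of this set is a PL manifold with boundary.
It is homotopy equivalent to the real Schubert variety of the doubled staircase $(2g,2g,\dots,4,4,2,2)$, truncated to the $k\times(n-k)$ rectangle.
The staircase comes from a bound on sign variation analogous to Clifford's theorem.
Consequently, the least genus in which positive weights reach the whole Grassmannian is $\lceil k/2\rceil+\lceil (n-k)/2\rceil-1$.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov~\cite{Pos06} showed that the totally nonnegative Grassmannian consists of the boundary measurements of positively weighted directed networks on a disk.
In the theory of scattering amplitudes these networks are the planar on-shell diagrams~\cite{scatter}.
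Boundary measurement was extended to the annulus in~\cite{GSV}, and then to all orientable surfaces with boundary in order to go beyond the planar limit~\cite{FGM14,FGPW15,Meas}.
On these surfaces positive weights need not give nonnegative Pl\"ucker coordinates.
Each surface therefore determines a new subset of the real Grassmannian.
Following Machacek~\cite{Mac} we call it a boundary measurement Grassmannian.

For the disk the topology of this subset is understood.
Galashin, Karp, and Lam proved that it is a closed ball~\cite{GKL1} and a regular CW complex~\cite{GKL3}.
Beyond the disk, Machacek~\cite{Mac} treated networks with one source on a surface of genus zero with $b$ boundary components.
He identified the resulting subset of $\mathbb{RP}^{n-1}$ by means of sign variation, and showed that it is a Cohen-Macaulay PL manifold which collapses to $\mathbb{RP}^{\min\{2b-2,n-1\}}$.
With more sources there are results on the regions attached to individual nonplanar diagrams~\cite{ABCPT,PTZ,LOST}, mostly in $\Gr_{2,n}$, and on path matrices of small rank on the cylinder~\cite{Whiting}.
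To our knowledge the topology for general $k$ has not been found for any surface other than the disk.
The cells used in~\cite{Mac} are oriented matroid strata, and for general $k$ such strata are subject to Mn\"ev universality.

We solve the problem for every orientable surface with connected boundary and any number of sources.
In genus $g$ the closure of the boundary measurement Grassmannian is a compact PL manifold of dimension $k(n-k)$, possibly with boundary.
Both the space and its closure are homotopy equivalent to the real Schubert variety whose shape is the part of
\begin{equation}
\delta_g:=(2g,\,2g,\,2g-2,\,2g-2,\,\dots,\,2,\,2)
\label{eq:staircase}
\end{equation}
lying in the $k\times(n-k)$ rectangle.
For $g=0$ this variety is a point, and for $k=1$ our closed spaces are exactly the boundary measurement Grassmannians of~\cite{Mac}.
For larger $k$ the answer differs from what the case of one source suggests.
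The spaces are in general not described by a bound on the sign variation of single vectors, and they are rarely Cohen-Macaulay.
When $k,n-k\geq 2g$ their rational Betti numbers sum to a Catalan number.
We also find the exact genus at which every real point becomes a positive boundary measurement.
It is at most $n/2$, although the complete bipartite graph which records a general $k\times(n-k)$ matrix has genus about $k(n-k)/4$.

The paper is organized in the following way.
Section~\ref{sec:def} contains the definitions.
In Section~\ref{sec:cut} we cut the surface open and express boundary measurement in terms of totally positive subspaces.
Section~\ref{sec:clifford} proves the main inequality, Theorem~\ref{thm:clifford}, which bounds sign variation on subspaces of a boundary measurement.
In Section~\ref{sec:top} we obtain the manifold structure in Theorem~\ref{thm:manifold} and the homotopy type in Theorem~\ref{thm:homotopy}.
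Here we adapt the flow method of~\cite{GKL1,GKL2}, and the main task is to identify the attractor of the flow.
The consequences mentioned above are Corollaries~\ref{cor:genus}, \ref{cor:homology}, and~\ref{cor:CM}.
In Section~\ref{sec:planar} we show that the inequality also applies, for all $k$, to the genus zero spaces of~\cite{Mac}.
We do not determine the topology of those spaces when $k\geq2$ and the boundary is disconnected.

\section{Boundary measurement Grassmannians}
\label{sec:def}

Throughout, $[n]:=\{1,\dots,n\}$ and $1\leq k\leq n-1$.

\subsection{The Grassmannian, sign variation, and Schubert varieties}

Let $\Gr_{k,n}$ be the Grassmannian of $k$-dimensional subspaces of $\R^n$.
A subspace is \emph{totally nonnegative} or \emph{totally positive} if its Pl\"ucker coordinates $\Delta_I$ can be scaled to be all nonnegative or all positive respectively.
Every totally nonnegative subspace is a limit of totally positive ones.
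A square matrix is \emph{totally positive} if all of its minors are positive.
By the Cauchy--Binet formula such a matrix takes totally nonnegative subspaces to totally positive subspaces, and an invertible matrix with nonnegative minors preserves total positivity of subspaces.

For $v\in\R^n$ let $\var(v)$ count the sign changes of $v$ after its zeros are deleted.
Let $\varbar(v)$ be the largest number of sign changes obtainable by assigning signs to the zeros.
A sufficiently small perturbation of $v$ cannot decrease $\var$ or increase $\varbar$.
The \emph{bounded sign variation Grassmannian} $\Gr_{k,n}^{\var\leq m}$ of~\cite{Mac} consists of the subspaces all of whose vectors satisfy $\var(v)\leq m$.

\begin{theorem*}[{\cite{GK}, see also \cite[Section 3]{KW}}]
A subspace $W$ of dimension $r\geq1$ is totally nonnegative if and only if $\var(w)\leq r-1$ for all $w\in W$.
If $W$ is totally positive, then $\varbar(w)\leq r-1$ for all nonzero $w\in W$, and $\var(w)\geq r$ for all nonzero $w\in W^\perp$.
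\end{theorem*}

A partition $\mu$ in the $k\times(n-k)$ rectangle determines the set $I(\mu)=\{i_1<\dots<i_k\}$ with $i_r=\mu_{k+1-r}+r$.
Given a complete flag $F=(F_1\subset\dots\subset F_n)$, the \emph{Schubert cell} $\Omega^\circ_\mu(F)$ consists of those $V$ for which $\dim(V\cap F_i)$ jumps exactly at the indices $i\in I(\mu)$.
It has dimension $|\mu|$.
Its closure is the \emph{Schubert variety}
\[\Omega_\mu(F)=\{V:\dim(V\cap F_{i_r})\geq r\text{ for all }r\}=\bigsqcup_{\nu\subseteq\mu}\Omega^\circ_\nu(F).\]
We write $\Omega_\mu$ when $F$ is the standard coordinate flag.

\subsection{Boundary measurement}

Let $S$ be a compact oriented surface of genus $g$ whose boundary is one circle.
Fix a \emph{drawing} of $S$, by which we mean an orientation preserving immersion $S\to\R^2$.
For example, $S$ can be drawn as a disk with $2g$ overlapping bands.
Angles and rotation numbers are measured in the drawing.
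The \emph{clockwise} direction on $\partial S$ is the one which keeps $S$ on the right.

A \emph{network} $N$ is a finite directed graph embedded in $S$, with a weight on each edge.
It has $n$ boundary vertices of degree at most one, labeled $1,\dots,n$ clockwise, of which $k$ are sources and the rest are sinks.
Every other vertex is trivalent and has both incoming and outgoing edges.
For a directed walk $P:i\pathto j$ from a source to a sink let $\wt(P)$ be the product of its weights.
Close $P$ by following $\partial S$ clockwise from $j$ to $i$, round the corners, and let $r_P$ be the rotation number of the resulting curve.
The \emph{boundary measurement matrix} $B(N)$ has rows indexed by the sources and has the identity matrix in the source columns.
Its remaining entries are
\begin{equation}
B_{ij}=\sum_{P:i\pathto j}(-1)^{s_{ij}+r_P+1}\wt(P),
\label{eq:B}
\end{equation}
where $s_{ij}$ counts the sources with labels strictly between $i$ and $j$.
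These power series are rational functions of the weights, and we say $B(N)$ is \emph{defined} at weights where they are all regular.

In~\cite{FGPW15,Meas} rotation numbers are instead computed in a fundamental polygon, by joining each exit point to the corresponding entry point around the outside of the polygon.
This is a special case of our convention.
The two ways of going around the polygon give rotation numbers of equal parity.
So the joining arcs can be placed in $2g$ bands, which gives a drawing of $S$ with a neighborhood of the vertex of the polygon removed.
A loop around that vertex has the odd rotation number $\pm(1-2g)$.
Hence parities are unchanged when the vertex is moved across edges and onto $\partial S$.

\begin{definition}[Boundary measurement Grassmannian]
The set $\Gr^S_{k,n}\subseteq\Gr_{k,n}$ consists of the row spans of the matrices $B(N)$, where $N$ ranges over networks on $S$ with positive weights at which $B(N)$ is defined.
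\end{definition}

We will use Postnikov's results in the following form.
They apply to any drawing of a disk, since all such drawings give the same rotation numbers.

\begin{theorem*}[{\cite[Sections 4 and 9--11]{Pos06}}]
On a disk, $B(N)$ is defined at all positive weights and its row span is totally nonnegative.
Every totally positive subspace arises in this way from a network with any prescribed set of $k$ sources.
\end{theorem*}

\section{Cutting and gluing}
\label{sec:cut}

In this section we replace networks on $S$ by linear algebra.
A related cutting procedure for dimer models is developed in~\cite{CR}.

\subsection{Cutting a network open}

Choose $2g$ disjoint arcs with endpoints on $\partial S$, away from the boundary vertices, which cut $S$ into a disk $D$.
Mark $m$ points on these arcs.
Then $\partial D$ carries the $n$ \emph{old} boundary vertices along with two \emph{new} vertices $t<t'$ for each marked point.
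Here all $n+2m$ vertices are numbered clockwise beginning with the old vertex $1$.
We choose $k$ old sources, and we choose one source from each new pair.

Cutting a network $N$ which crosses the arcs exactly at the marked points gives a network $\tilde N$ on $D$ with sources of this kind.
Conversely, we recover $N$ by joining the edges at $t$ and $t'$ for each pair.
The pieces of an edge are given independent weights whose product is the weight of the edge.
A tilde will indicate a quantity computed on $D$.

\begin{lemma}
\label{lem:cut}
There are signs $\xi_\gamma$, one for each arc $\gamma$ and independent of the choice of sources, and signs $\eta_1,\dots,\eta_n$, which may depend on that choice, such that the following holds.
Let $L\subseteq\R^{n+2m}$ be defined by the equations
\begin{equation}
w_{t'}=\xi_\gamma(-1)^{\tilde s_{tt'}}w_t
\label{eq:glue}
\end{equation}
for all arcs $\gamma$ and all pairs $t<t'$ coming from $\gamma$.
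Let $\pi(w)\in\R^n$ have as its $j$th entry $\eta_j$ times the entry of $w$ at the old vertex $j$.
\begin{enumerate}
\item[(i)] We have $\eta_1=1$, and $\eta_j=\eta_{j+1}$ if no arc ends between $j$ and $j+1$.
\item[(ii)] Let $W$ be the row span of $B(\tilde N)$ at positive weights.
Suppose no nonzero vector of $W\cap L$ vanishes at all old sources.
Then $\dim(W\cap L)=k$, and $B(N)$ is defined and has row span $\pi(W\cap L)$.
\item[(iii)] For each $\tilde N$ the hypothesis of {\rm(ii)} holds on a dense set of positive weights.
\end{enumerate}
\end{lemma}

\begin{proof}
We factor the sign in~\eqref{eq:B} into half-angle phases, in the manner of Kac and Ward~\cite{KacWard}.
We may assume that edges meet $\partial S$ and the arcs at right angles.
Let $\theta(P)$ be the total turning angle of $P$.
Let $\phi_j$ be the angle of the outward normal at $j$, continued clockwise along $\partial S$ from vertex $1$, and let $d_j$ count the sources preceding $j$.
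If $j<i$, then
\[2\pi r_P=\theta(P)-\pi+\phi_i-\phi_j\qquad\text{and}\qquad s_{ij}=d_i-d_j.\]
If $i<j$, then the first expression changes by $-2\pi\chi(S)$ and $s_{ij}=d_j-d_i-1$.
As $\chi(S)$ is odd, in both cases
\[(-1)^{s_{ij}+r_P+1}=\ii\,(-1)^{d_i+d_j}e^{\ii(\theta(P)+\phi_i-\phi_j)/2},\]
where $\ii=\sqrt{-1}$.
Put $\kappa_j=(-1)^{d_j}e^{\ii\phi_j/2}$ for a sink and $\kappa_j=\ii(-1)^{d_j}e^{\ii\phi_j/2}$ for a source.
Then
\[B_{ij}=\kappa_iM_{ij}\kappa_j^{-1},\qquad\text{where}\qquad M_{ij}:=\sum_{P:i\pathto j}e^{\ii\theta(P)/2}\wt(P).\]
The same formulas hold on $D$, where we take $\tilde\phi_1=\phi_1$.

Let $\eta_j$ be the ratio $\tilde\kappa/\kappa$ at the old vertex $j$.
It is a sign, and it satisfies (i).
For a new pair $t<t'$, whichever of the two is the source, we have
\[\tilde\kappa_t/\tilde\kappa_{t'}=-\ii\,e^{\ii(\tilde\phi_t-\tilde\phi_{t'})/2}(-1)^{\tilde s_{tt'}}.\]
The outward normals at $t$ and $t'$ are opposite.
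So $\tilde\phi_t-\tilde\phi_{t'}$ is an odd multiple of $\pi$, and by continuity it is constant along $\gamma$.
We set $\xi_\gamma=-\ii e^{\ii(\tilde\phi_t-\tilde\phi_{t'})/2}$.
In the coordinates $y_t=\tilde\kappa_tw_t$, Equation~\eqref{eq:glue} then reads $y_t=y_{t'}$.

Write $\tilde M$ in blocks $M_{11},M_{12},M_{21},M_{22}$, where $1$ refers to old vertices and $2$ to new vertices indexed by the marked points.
Decomposing walks at the marked points gives
\[M=M_{11}+M_{12}(1-M_{22})^{-1}M_{21}.\]
A vector of $W$ is determined by the row vectors $y_{\rm old}$ and $y_{\rm new}$ of its source coordinates.
It lies in $L$ exactly when $y_{\rm new}(1-M_{22})=y_{\rm old}M_{12}$.
Thus the hypothesis of (ii) says that $1-M_{22}$ is invertible.
In that case the coordinates at the old sinks are $y_{\rm old}M$, which proves (ii).
Finally, $\det(1-M_{22})$ is a rational function equal to $1$ at the origin, which proves (iii).
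\end{proof}

We record two features of the signs in~\eqref{eq:glue}.
First, they alternate along each arc, since neighboring marked points give nested pairs and the inner pair contains exactly one source.
Second, suppose we \emph{reverse} a marked point of $\gamma$ by exchanging its source and sink.
This changes the signs on exactly those arcs whose two copies in $\partial D$ interlace the two copies of $\gamma$.

\subsection{Gluing totally positive subspaces}

The arcs can be chosen to have all their endpoints between $n$ and $1$, and to appear on $\partial D$ after the old vertices in the order $\alpha_1\beta_1\alpha_1^{-1}\beta_1^{-1}\cdots\alpha_g\beta_g\alpha_g^{-1}\beta_g^{-1}$.
We call such arcs \emph{standard}.
For them $\pi$ is the projection to the first $n$ coordinates, and $L$ consists of the vectors
\begin{equation}
(v,\;x_1,y_1,\pm x_1^*,\pm y_1^*,\;\dots,\;x_g,y_g,\pm x_g^*,\pm y_g^*)
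\label{eq:L}
\end{equation}
with $v\in\R^n$, $x_i\in\R^{p_i}$, and $y_i\in\R^{q_i}$.
Here $x^*$ is obtained by listing the entries of $x$ backward and negating every second one, and the $2g$ signs are fixed.

A \emph{gluing space} is a subspace $L$ of the form~\eqref{eq:L}, for any fixed signs and any $p_i,q_i\geq2$.
Its codimension is $m=\sum(p_i+q_i)$.
A subspace $W$ of dimension $k+\operatorname{codim}L$ is \emph{transverse} to $L$ if both $W\cap L$ and
\[W_L:=\pi(W\cap L)\]
have dimension $k$.
This is an open condition on $W$, and where it holds $W_L$ depends continuously on $W$.

\begin{definition}
Let $U^g_{k,n}$ be the set of all $W_L$, where $L$ is a gluing space and $W$ is totally positive and transverse to $L$.
Let $X^g_{k,n}$ be the closure of $U^g_{k,n}$ in $\Gr_{k,n}$.
\end{definition}

Note that $W_L\in X^g_{k,n}$ whenever $W$ is totally nonnegative and transverse to $L$.

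\begin{lemma}
\label{lem:sandwich}
For any drawing of $S$ we have $U^g_{k,n}\subseteq\Gr^S_{k,n}\subseteq X^g_{k,n}$.
The set $U^g_{k,n}$ is open, and $GX^g_{k,n}\subseteq U^g_{k,n}$ for every totally positive $n\times n$ matrix $G$.
\end{lemma}

\begin{proof}
Cut a network $N$ along standard arcs.
We may assume each arc is crossed at least twice, since small components disjoint from $N$ and $\partial S$ can be added without changing $B(N)$.
By Lemma~\ref{lem:cut} and Postnikov's theorem, $B(N)$ gives a point of $X^g_{k,n}$ for a dense set of positive weights.
By continuity it does so wherever it is defined.

Now let $W_L\in U^g_{k,n}$.
As old sources take a set $I$ with $\Delta_I(W_L)\neq0$.
Reversing a marked point of $\alpha_i$ changes only the signs on $\beta_i$, and vice versa.
So we can choose the new sources to make~\eqref{eq:glue} the equations of $L$.
Postnikov's theorem gives a network on $D$ with these sources which represents $W$.
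Gluing it and applying Lemma~\ref{lem:cut} shows $W_L\in\Gr^S_{k,n}$.

For invertible $G$ we have $((G\oplus1)W)_L=GW_L$.
The subspace $(G\oplus1)W$ is totally positive if $G$ is close to the identity or if $G$ is totally positive.
Hence $U^g_{k,n}$ is open and is preserved by totally positive matrices.
Finally, any $V\in X^g_{k,n}$ can be written as $G'V'$ with $V'\in U^g_{k,n}$ and $G'$ as close to the identity as we wish.
If $G$ is totally positive we can arrange that $GG'$ is too, and then $GV=GG'V'\in U^g_{k,n}$.
\end{proof}

In particular, $X^g_{k,n}$ is the closure of $\Gr^S_{k,n}$, and this closure does not depend on the drawing.

\begin{lemma}
\label{lem:stable}
For $V\in\Gr_{k,n}$ the conditions $V\in X^g_{k,n}$, $V\oplus0\in X^g_{k,n+1}$, and $\R\oplus V\in X^g_{k+1,n+1}$ are equivalent.
\end{lemma}

\begin{proof}
Let $V=W_L\in U^g_{k,n}$.
Inserting a zero coordinate into $W$ after position $n$, or forming $\R\oplus W$, gives a totally nonnegative transverse subspace which glues to $V\oplus0$ or $\R\oplus V$.
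Taking limits shows that the first condition implies the others.

Conversely, let $W_L\in U^g_{k,n+1}$ be close to $V\oplus0$.
Deleting coordinate $n+1$ from $W$ gives a totally positive transverse subspace.
It glues to the projection of $W_L$ to $\R^n$, which is close to $V$.
Similarly, if $W_L\in U^g_{k+1,n+1}$ is close to $\R\oplus V$, then $\{w:(0,w)\in W\}$ is totally positive and transverse.
It glues to $\{v:(0,v)\in W_L\}$, which is close to $V$.
\end{proof}

\section{A Clifford inequality for sign variation}
\label{sec:clifford}

By the theorems of Clifford and Riemann--Roch, a linear series of dimension $a\leq g$ on a curve of genus $g$ has degree at least $2a$.
Kallel and Salvatore~\cite{KS} observed that Clifford's bound follows from the cohomology of symmetric products of a surface.
In this section we prove an analogue for networks, in which the loss of two sign changes plays the role of a zero of a section.
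The analogy serves only as motivation.
The proof uses the Borsuk--Ulam theorem, as does S\'evennec's bound for eigenvalue multiplicities on surfaces~\cite{Sev}.

\subsection{One handle}

Let $\Gamma$ be the union of two cycles
\[\alpha=(o,a_1,\dots,a_p,o)\qquad\text{and}\qquad\beta=(o,b_1,\dots,b_q,o)\]
which share only the vertex $o$, where $p,q\geq2$.
It has $e=p+q+2$ edges.
Fix signs $\epsilon(u,u')=-\epsilon(u',u)\in\{\pm1\}$ for adjacent vertices $u$ and $u'$.
Let $u_0,\dots,u_{2e}$ be the closed walk $\alpha\beta\alpha^{-1}\beta^{-1}$, which uses every edge once in each direction.
Set $\zeta_0=1$ and $\zeta_l=-\epsilon(u_{l-1},u_l)\zeta_{l-1}$.
For a function $f\in\R^\Gamma$ on the vertices define
\[z(f):=(\zeta_0f(u_0),\dots,\zeta_{2e}f(u_{2e}))\qquad\text{and}\qquad\ex(f):=\varbar(z(f))-e.\]
Counting sign changes step by step gives
\begin{equation}
\ex(f)=\frac12\max\sum_{l=1}^{2e}\epsilon(u_{l-1},u_l)\sigma_{l-1}\sigma_l,
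\label{eq:excess}
\end{equation}
where the maximum is over $\sigma_l\in\{\pm1\}$ with $\sigma_l=\sgn f(u_l)$ whenever $f(u_l)\neq0$.
The two terms belonging to an edge cancel unless $f$ vanishes at one of its ends.
Using one sign at all visits to each vertex shows $\ex(f)\geq0$.

\begin{lemma}
\label{lem:handle}
Let $C=-C$ be a compact subset of $\R^\Gamma$ on which $\ex\leq3$.
Then there is an odd continuous map $C\to S^1$.
\end{lemma}

\begin{proof}
Identify each face of the cube $Q=[-1,1]^\Gamma$ with its center $\omega\in\{-1,0,1\}^\Gamma$.
The faces with $\ex(\omega)\leq3$ form a subcomplex $\cK$.
Since $\ex(0)=e\geq6$, negation permutes the faces of $\cK$ freely.
The set where $\ex\leq3$ is open and $C$ is compact.
So for large $R$, multiplying by $R$ and truncating each coordinate to $[-1,1]$ is an odd map $C\to\cK$.
It suffices to construct an odd map $\cK\to S^1$, which we do by assigning an angle to each edge of $\cK$.

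Given a face $\omega$ put $c(u,u')=\epsilon(u,u')\omega(u')$.
Let $(o_1,o_2,o_3,o_4)=(a_1,b_1,a_p,b_q)$, with indices modulo $4$, and put $c_r=c(o,o_r)$.
In~\eqref{eq:excess} we will only use choices with $\sigma_0=\sigma_{2e}$.
We can then regard the walk as cyclic, and its four passages through $o$ are $o_{r+1}\to o\to o_r$.
Suppose no two zeros of $\omega$ are adjacent.
With the best choice of sign, a passage $u'\to u\to u''$ through a zero contributes $\frac12|c(u,u'')-c(u,u')|$.
Hence
\begin{equation}
\ex(\omega)\geq\sum_{u:\,\omega(u)=0}\ch(u),
\label{eq:isolated}
\end{equation}
where $\ch(u)\in\{0,2,4\}$ is the number of cyclic sign changes of $c(u,\cdot)$ around $u$.

Define an even function on $Q$ by
\[h_\alpha(f)=\frac14\sum_{u\to u'\text{ in }\alpha}\epsilon(u,u')f(u)f(u')+\text{constant},\]
and define $h_\beta$ in the same way.
Consider an edge of $Q$ along which $f(u)$ increases.
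If $u'\to u\to u''$ is part of $\alpha$, then $h_\alpha$ changes linearly by $\frac12(c(u,u'')-c(u,u'))\in\{0,\pm1\}$.
If $u$ is not on $\alpha$, then $h_\alpha$ is constant.
So we can choose the constants to make $h_\alpha$ and $h_\beta$ integers at the vertices of $Q$.
For an oriented edge $\ell$ of $\cK$ set
\[\rho(\ell)=\rho_0(\ell)+\int_\ell h_\alpha\,dh_\beta.\]
Here $\rho_0(\ell)=-\frac12\sgn(c_1+c_2+c_3+c_4)$ if $f(o)$ increases along $\ell$, the negative of this if $f(o)$ decreases, and $0$ if $f(o)$ is constant.
The number $\rho(\ell)$ is invariant under negation of $Q$.

We first claim that $\rho(\ell)\in\frac12+\Z$ if $f(o)$ varies along $\ell$, and $\rho(\ell)\in\Z$ otherwise.
The integral lies in $\frac12+\Z$ if both $h_\alpha$ and $h_\beta$ vary, and in $\Z$ otherwise.
Both vary exactly when $f(o)$ varies, $c_1\neq c_3$, and $c_2\neq c_4$.
In that case $\sum c_r=0$.
The only other way to have $\sum c_r=0$ when $f(o)$ varies is for the $c_r$ to alternate, and this is excluded by~\eqref{eq:isolated}.
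So when $f(o)$ varies exactly one of the two summands of $\rho(\ell)$ lies in $\frac12+\Z$, and the claim follows.

Next we claim that $\rho$ sums to zero around each square $\omega$ of $\cK$.
By Stokes' theorem the integrals sum to $\iint dh_\alpha\wedge dh_\beta$.
There are three cases according to the positions of the two zeros of $\omega$.

Suppose the zeros are not adjacent.
Then the values of $\rho_0$ on opposite sides cancel, and $(h_\alpha,h_\beta)$ is affine on the square.
If the double integral were nonzero, then $(h_\alpha,h_\beta)$ would depend on both coordinates.
Both zeros would have $\ch\geq2$, contradicting~\eqref{eq:isolated}.

Suppose the zeros are adjacent and neither is $o$.
Then $\rho_0$ vanishes and one of $h_\alpha$ and $h_\beta$ is constant, so the sum is zero.

Lastly, suppose the zeros are $o$ and $o_r$.
Replacing $(\alpha,\beta)$ by $(\beta,\alpha^{-1})$ preserves the cyclic walk and the form $dh_\alpha\wedge dh_\beta$, while shifting the index $r$.
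So we may assume $r=1$.
Use the coordinates $s=f(o)$ and $t=\epsilon(o,a_1)f(a_1)$ on the square, and put $d=\epsilon(o,a_1)\epsilon(a_1,a_2)\omega(a_2)$.
Up to constants
\[h_\alpha=\tfrac14(st+td-sc_3)\qquad\text{and}\qquad h_\beta=\tfrac14s(c_2-c_4).\]
Writing $c=c_2+c_3+c_4$, the sum of $\rho$ counterclockwise in the $(s,t)$-plane is therefore
\begin{equation}
-\tfrac14d(c_2-c_4)+\tfrac12\bigl(\sgn(c+1)-\sgn(c-1)\bigr).
\label{eq:square}
\end{equation}
Now consider the sum in~\eqref{eq:excess}.
The passage $o_2\to o\to a_1\to a_2$ contributes $-c_2s+st+td$ with $s,t\in\{\pm1\}$ free, and the maximum of this is $2-c_2d$.
The passage $a_2\to a_1\to o\to o_4$ independently contributes $-dt-ts+sc_4$, with maximum $2+c_4d$.
Including the other two passages through $o$ we obtain
\[\ex(\omega)\geq2+\tfrac12\bigl(d(c_4-c_2)+|c_2-c_3|+|c_3-c_4|\bigr).\]
Since $\ex(\omega)\leq3$, either $c_2=c_3=c_4$ or $d=c_2=-c_4$.
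In the first case both terms of~\eqref{eq:square} vanish.
In the second case they are $-\frac12$ and $\frac12$.
This proves the claim.

Send a vertex $f$ of $\cK$ to $f(o)\in\{\pm1\}\subset S^1$.
Send an edge $\ell$ to the path which turns through the angle $2\pi\rho(\ell)$ at constant speed.
By the first claim this defines an odd map on the $1$-skeleton.
By the second claim it extends over each square, and it extends over higher faces because $\pi_j(S^1)=0$ for $j\geq2$.
We keep the map odd by extending over one face in each antipodal pair and using negation for the other.
\end{proof}

\subsection{The inequality}

\begin{theorem}
\label{thm:clifford}
Let $V\in X^g_{k,n}$ and $0\leq a\leq g$.
Then every subspace of $V$ of dimension $2a+1$ contains a nonzero vector $v$ with
\[\var(v)\leq k-1+2g-4a.\]
\end{theorem}

\begin{proof}
Call $V$ \emph{bad} if it has a subspace $Z$ of dimension $2a+1$ all of whose nonzero vectors satisfy $\var(v)\geq k+2g-4a$.
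This is an open condition, by semicontinuity of $\var$ and compactness of the unit sphere of $Z$.
So if the theorem fails, then some $W_L\in U^g_{k,n}$ is bad.

We insert five coordinates into each of the $g$ blocks of~\eqref{eq:L}, so that a block becomes
\begin{equation}
(s_0,\;x,\;s_1,\;y,\;s_2,\;\pm x^*,\;s_3,\;\pm y^*,\;s_4).
\label{eq:block}
\end{equation}
Inserting a zero coordinate preserves total nonnegativity.
So does inserting a free coordinate while negating all later coordinates, as one sees from the maximal minors.
Insert each $s_0$ into $W$ in the first way and each of $s_1,\dots,s_4$ in the second way.
This gives a totally nonnegative subspace $W^+$ of dimension $k+m+4g$.
Apply the same negations to $L$, allow the new coordinates to vary, and impose equations $s_l=\pm s_0$ for $1\leq l\leq4$ in each block.
We obtain a subspace $L^+$ of codimension $m+4g$.
For any choice of signs in the new equations, all inserted coordinates vanish on $W^+\cap L^+$.
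So $W^+$ is transverse to $L^+$ and $W^+_{L^+}=W_L$.

The entries of~\eqref{eq:block} are, up to fixed signs $\zeta_l$, the values along $\alpha\beta\alpha^{-1}\beta^{-1}$ of the function $f=(s_0,x,y)$ on $\Gamma$.
The block has the form $z(f)$ provided that $\zeta_{l-1}\zeta_l$ takes opposite values at the two traversals of each edge.
For edges not containing $o$ this holds by the definition of $x^*$ and $y^*$.
The four edges at $o$ prescribe the relative signs of the pairs $(s_0,s_3)$, $(s_3,s_2)$, $(s_2,s_1)$, and $(s_1,s_4)$.
These pairs form a path, so we can choose the signs in $L^+$ to meet all four conditions.

Now perturb $W^+$ to a totally positive subspace, keeping it transverse to $L^+$ and keeping $V=W^+_{L^+}$ bad.
Each $v\in V$ has a unique lift
\[w=(v,z(f_1),\dots,z(f_g))\in W^+\cap L^+,\]
where each $f_i$ depends linearly on $v$.
The $g$ graphs have $m+2g$ edges in total.
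For $v\neq0$ the theorem of Gantmacher and Krein gives
\[\var(v)+m+2g+\sum_{i=1}^g\ex(f_i)\leq\varbar(w)\leq k+m+4g-1.\]
Hence $\sum_i\ex(f_i)\leq4a-1$ on the unit sphere $S^{2a}$ of $Z$.
For $a=0$ this is already a contradiction.
For $a>0$ the sphere is covered by the $a$ open symmetric sets $\{\ex(f_i)\leq3\}$ with $1\leq i\leq a$.
Take a partition of unity by even functions $\chi_i$ with compact supports in these sets.
Lemma~\ref{lem:handle} gives an odd map $\psi_i$ from the support of $\chi_i$ to $S^1\subset\R^2$.
Then $(\chi_1\psi_1,\dots,\chi_a\psi_a)$ is an odd continuous map $S^{2a}\to\R^{2a}$ without zeros, contradicting the Borsuk--Ulam theorem.
\end{proof}

\section{The topology of boundary measurement Grassmannians}
\label{sec:top}

In this section we write $X=X^g_{k,n}$ and $U=U^g_{k,n}$.
Let $\tau$ be the adjacency matrix of the path on $[n]$, and put $\Phi_t=\exp(t\tau)$.
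This is the flow used in~\cite{GKL2}.
For $0<j<n$ the matrix $\tau$ acts on $\bigwedge^j\R^n$, as a derivation, by an irreducible nonnegative matrix.
Hence the symmetric matrix $\Phi_t$ is totally positive for $t>0$.
By the Perron--Frobenius theorem $\tau$ has distinct eigenvalues.
Moreover, if $u_1,\dots,u_n$ are orthonormal eigenvectors in order of decreasing eigenvalue, then each $E_j:=\langle u_1,\dots,u_j\rangle$ is totally positive.
Lemma~\ref{lem:sandwich} gives
\begin{equation}
\Phi_t(X)\subseteq U\qquad\text{for all }t>0.
\label{eq:trap}
\end{equation}
We let $\cA:=\bigcap_{t\in\R}\Phi_t(X)$, which is a compact invariant subset of $U$.

\subsection{PL manifolds}

\begin{theorem}
\label{thm:manifold}
For all $g$, $k$, and $n$ the closure $X^g_{k,n}$ of $\Gr^S_{k,n}$ is homeomorphic to a compact smooth manifold of dimension $k(n-k)$, possibly with boundary, and its interior is $U^g_{k,n}$.
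Thus it is a PL manifold.
\end{theorem}

\begin{proof}
If $V$ is an interior point of $X$, then $\Phi_{-t}V\in X$ for small $t>0$, and so $V\in U$.
Thus $U$ is the interior of $X$ in $\Gr_{k,n}$.
If $\partial X=X\setminus U$ is empty, then $X=\Gr_{k,n}$ and we are done.

Otherwise consider the open invariant set $Y=\bigcup_t\Phi_t(U)\setminus\cA$.
For $V\in Y$ let $T(V)$ be the least $t$ with $\Phi_tV\in X$.
By~\eqref{eq:trap} we have $T(V)\leq t$ exactly when $\Phi_tV\in X$, and $T(V)<t$ exactly when $\Phi_tV\in U$.
So $T$ is continuous and $T(\Phi_tV)=T(V)-t$.
It follows that $(V,t)\mapsto\Phi_tV$ is a homeomorphism $\partial X\times\R\to Y$.
In these coordinates $X=\cA\cup\{t\geq0\}$.

Choose a smooth function $T_0$ on $Y$ with $|T_0-T|<1/4$, and set $T_1(V)=\int_0^1T_0(\Phi_sV)\,ds$.
Then $|T_1-T|<1$.
The derivative of $T_1$ along the flow is $T_0(\Phi_1V)-T_0(V)<-1/2$.
Hence $\{T_1=0\}$ is a smooth hypersurface, and it is the graph of a continuous function $h:\partial X\to(-1,1)$.
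The set $X'=\cA\cup\{T_1\leq0\}$ contains the neighborhood $\Phi_1(U)$ of $\cA$, so it is a smooth manifold with boundary.
We obtain a homeomorphism $X\to X'$ by fixing $\Phi_1(X)$ and mapping $\{V\}\times[0,1]$ linearly onto $\{V\}\times[h(V),1]$ for each $V\in\partial X$.
Finally, smooth manifolds admit PL structures.
\end{proof}

\subsection{Homotopy type}

For a partition $\mu$ in the $k\times(n-k)$ rectangle let $V_\mu=\langle u_i:i\in I(\mu)\rangle$.
These are the fixed points of the flow.
Echelon bases in the $u_i$ show that every orbit converges to a fixed point in each direction, and that $\Phi_tV\to V_\mu$ as $t\to-\infty$ exactly when $V\in\Omega^\circ_\mu(E)$.
The next lemma reduces our problem to deciding which $V_\mu$ lie in $X$.
Schubert cells arise in a similar way in San Martin's work on semigroups acting on flag manifolds~\cite{SM}.

\begin{lemma}
\label{lem:attractor}
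The set $\cA$ is the union of the Schubert varieties $\Omega_\mu(E)$ for which $V_\mu\in X$.
The inclusions of $\cA$ into $U$, $\Gr^S_{k,n}$, and $X$ are homotopy equivalences.
\end{lemma}

\begin{proof}
Let $V\in\Omega^\circ_\mu(E)$.
If $V\in\cA$, then $V_\mu\in X$ since $X$ is closed.
If $V_\mu\in X$, then $V_\mu\in U$ by~\eqref{eq:trap}.
So $\Phi_tV\in X$ for all sufficiently negative $t$, hence for all $t$, and $V\in\cA$.
As $\cA$ is closed, the first assertion follows.

Thus $\cA$ is a compact semialgebraic set, and it is a deformation retract of a neighborhood $O\subseteq U$.
Let $r:O\to\cA$ be the retraction.
By compactness $\Phi_t(X)\subseteq O$ for some $t>0$.
The flow in positive time preserves $\cA$ and every set between $U$ and $X$.
Therefore $r\circ\Phi_t$ is a homotopy inverse to the inclusion of $\cA$ into any such set.
\end{proof}

Theorem~\ref{thm:clifford} will bound $\cA$ from above.
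To show that the bound is attained we need one interior point of a special form.
Its construction imitates a hyperelliptic curve, where equality holds in Clifford's theorem.

\begin{lemma}
\label{lem:hyper}
The subspace $H=\{(x,x):x\in\R^{2g+1}\}$ lies in $U^g_{2g+1,4g+2}$.
\end{lemma}

\begin{proof}
This is clear for $g=0$, so let $g\geq1$.
Take a disk whose boundary reads
\[1,\dots,2g+1,\quad\gamma_1,\dots,\gamma_{2g},\quad2g+2,\dots,4g+2,\quad\gamma_1^{-1},\dots,\gamma_{2g}^{-1},\]
and identify the two copies of each arc $\gamma_i$.
Any two arcs interlace.
So the interlacement matrix has zeros on the diagonal and ones elsewhere, and its square is the identity modulo $2$.
This matrix is the mod $2$ intersection form of the resulting surface, which therefore has connected boundary and genus $g$.
We identify it with $S$.
The old vertices lie in two intervals of $\partial S$, and so they are labeled clockwise.

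Mark one point on each arc and take $1,\dots,2g+1$ as old sources.
Since the interlacement matrix is invertible, we can reverse marked points so that all equations~\eqref{eq:glue} become $w_{t'}=w_t$.
By Lemma~\ref{lem:cut}(i) the signs $\eta_j$ equal $1$ on the first group of old vertices and have a common value $\eta$ on the second.

Choose $0<\theta_1<\dots<\theta_{4g+1}<\pi$, and let $W$ consist of the vectors
\[\bigl(h(\theta_1),\dots,h(\theta_{4g+1}),\,h(\theta_1+\pi),\dots,h(\theta_{4g+1}+\pi)\bigr),\]
where $h$ is a real trigonometric polynomial of degree at most $2g$.
A nonzero such $h$ has at most $4g$ zeros in a period.
So evaluation at $4g+1$ increasing points of $(0,2\pi)$ has nonzero determinant, whose sign is constant by continuity.
Thus $W$ is totally positive of dimension $4g+1$.

The vector of $h$ lies in $L$ exactly when $h(\theta+\pi)-h(\theta)$ vanishes at $\theta_{2g+2},\dots,\theta_{4g+1}$.
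This difference has degree at most $2g-1$, and it then has $4g$ zeros in a period, so it is zero.
Hence $W\cap L$ corresponds to the trigonometric polynomials of degree at most $g$ in $2\theta$.
These interpolate arbitrary values at $\theta_1,\dots,\theta_{2g+1}$ uniquely.
So the hypothesis of Lemma~\ref{lem:cut}(ii) holds and $\pi(W\cap L)=\{(x,\eta x)\}$.

That hypothesis and total positivity persist when a matrix close to the identity acts on the old coordinates of $W$.
By Postnikov's theorem and Lemma~\ref{lem:cut}, a neighborhood of $\{(x,\eta x)\}$ lies in $\Gr^S_{2g+1,4g+2}$.
If $\eta=-1$, then an alternating $x$ gives a vector with $4g+1$ sign changes, contradicting Theorem~\ref{thm:clifford} with $a=0$.
Therefore $\eta=1$, and $H$ is an interior point.
\end{proof}

\begin{lemma}
\label{lem:flag}
If $F$ is a complete flag of totally positive subspaces, then $GE=F$ for some totally positive matrix $G$.
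\end{lemma}

\begin{proof}
Let $P$ and $Q$ be matrices whose first $j$ columns span $F_j$ and $E_j$ respectively for each $j$, with $Q$ orthogonal.
We can choose the signs of the columns so that all minors using an initial set of columns are positive.
Let $G=P\operatorname{diag}(s,s^2,\dots,s^n)Q^{\mathsf T}$.
Then $GE=F$.
For small $s>0$ the Cauchy--Binet expansion of each $j\times j$ minor of $G$ is dominated by the positive term indexed by $[j]$.
\end{proof}

\begin{theorem}
\label{thm:homotopy}
Let $\lambda$ be the intersection of the doubled staircase $\delta_g$ of~\eqref{eq:staircase} with the $k\times(n-k)$ rectangle.
Then $\cA=\Omega_\lambda(E)$.
Hence $\Gr^S_{k,n}$ and its closure are homotopy equivalent to the real Schubert variety $\Omega_\lambda$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:attractor} we must show that $V_\mu\in X$ implies $\mu\subseteq\delta_g$, and that $V_\lambda\in X$.

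Suppose $\mu\not\subseteq\delta_g$.
Then $\mu_{2a+1}\geq2(g-a)+1$ for some $0\leq a\leq g$.
The $2a+1$ largest elements of $I(\mu)$ are at least $\mu_{2a+1}+k-2a>k+2g-4a$.
The corresponding $u_i$ span a subspace of $V_\mu$ orthogonal to the totally positive subspace $E_{k+2g-4a}$.
All its nonzero vectors have at least $k+2g-4a$ sign changes.
So $V_\mu\notin X$ by Theorem~\ref{thm:clifford}.

Next we show $V_\lambda\in X$ when $(k,n)=(2g+1,4g+2)$, in which case $\lambda=\delta_g$.
Write $j'=j+2g+1$.
We define a complete flag $F$ by adjoining, for $i=1,\dots,g$ in turn, the four vectors
\[e_p+e_q,\qquad e_{p'}+e_{q'},\qquad e_q+e_{p'},\qquad e_p,\qquad\text{where }(p,q)=(2i-1,2i),\]
and then adjoining $e_{2g+1}$ and $e_{4g+2}$.
Each $F_j$ with $j\not\equiv3\pmod4$ is spanned by nonnegative vectors supported on disjoint intervals, and so it is totally nonnegative.
The subspace $F_{4i-1}$ is the hyperplane $v_p-v_q+v_{p'}-v_{q'}=0$ in the coordinate subspace $F_{4i}$.
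No vector in it has $4i-1$ sign changes, so it is also totally nonnegative.
It contains $e_j-e_{j'}$ for all $j\leq2i$, and hence
\[\dim(H^\perp\cap F_{4i-1})\geq2i\qquad\text{for }1\leq i\leq g.\]

By Lemma~\ref{lem:hyper} we have $\Phi_{-s}H\in X$ for some $s>0$.
By Lemma~\ref{lem:flag} there is a totally positive $G$ with $GE=\Phi_sF$.
Then $V=G^{\mathsf T}\Phi_{-s}H$ lies in $X$.
Since $V^\perp=G^{-1}\Phi_sH^\perp$, we have $\dim(V^\perp\cap E_{4i-1})\geq2i$ for all $i$.
These conditions are closed and invariant under the flow, so they hold for the limit $V_\mu\in X$ of $\Phi_tV$ as $t\to\infty$.
This says that $I(\mu)$ has at most $2i-1$ elements in $[4i-1]$.
Its $(2i)$th element is then at least $4i$, which means $\mu_{2(g+1-i)}\geq2i$.
Therefore $\mu\supseteq\delta_g$, and so $\mu=\delta_g$.

It remains to pass to other values of $k$ and $n$.
We claim that $V_\mu\in X$ if and only if $X$ contains the standard Schubert variety $\Omega_\mu$.
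If $V_\mu\in X$, then $\Omega_\mu(E)\subseteq X$ by Lemma~\ref{lem:attractor}.
Apply Lemma~\ref{lem:flag} to the image of the standard flag under $\Phi_s$.
This gives $\Phi_s\Omega_\mu\subseteq X$ for all $s>0$, and hence $\Omega_\mu\subseteq X$.
Conversely, the image of the standard flag under $\Phi_t$ tends to $E$ as $t\to\infty$, because $\Delta_{[j]}(E_j)\neq0$ for all $j$.
So $\Omega_\mu\subseteq X$ implies $\Omega_\mu(E)\subseteq X$, and the claim holds.

The maps $V\mapsto V\oplus0$ and $V\mapsto\R\oplus V$ take $\Omega_\mu$ onto the standard Schubert variety of the same shape in the larger Grassmannian.
By Lemma~\ref{lem:stable} the condition $\Omega_\mu\subseteq X^g_{k,n}$ is therefore the same for all rectangles containing $\mu$.
For $\mu\subseteq\delta_g$ we have shown that it holds in the $(2g+1)\times(2g+1)$ square.
Taking $\mu=\lambda$ completes the proof.
\end{proof}

For example, on the torus $\Gr^S_{k,n}$ is homotopy equivalent to $\Gr_{2,4}$ whenever $2\leq k\leq n-2$.

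\begin{corollary}
\label{cor:genus}
We have $\Gr^S_{k,n}=\Gr_{k,n}$ if and only if
\[g\geq\left\lceil\frac k2\right\rceil+\left\lceil\frac{n-k}2\right\rceil-1.\]
In smaller genus $\Gr^S_{k,n}$ is not dense.
\end{corollary}

\begin{proof}
The $k$th part of $\delta_g$ is $\max\{0,2(g+1-\lceil k/2\rceil)\}$.
So the inequality says that $\lambda$ is the whole rectangle, or equivalently that $\cA=\Gr_{k,n}$.
We always have $\cA\subseteq\Gr^S_{k,n}$, and $X=\Gr_{k,n}$ implies $\cA=\Gr_{k,n}$.
\end{proof}

\subsection{Homology and Cohen-Macaulayness}

The incidence numbers of real Schubert cells are even.
So by Theorem~\ref{thm:homotopy} the mod $2$ Poincar\'e polynomial of $\Gr^S_{k,n}$ is $\sum_{\mu\subseteq\lambda}q^{|\mu|}$.
For the rest of this section let $\kk$ be a field of characteristic other than $2$.

\begin{corollary}
\label{cor:homology}
If $k,n-k\geq2g$, then
\[\sum_i\dim H_i(\Gr^S_{k,n},\kk)\,q^i=\sum_{\nu\subseteq(g,g-1,\dots,1)}q^{4|\nu|}.\]
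In particular, the Betti numbers sum to the Catalan number $\frac1{g+2}\binom{2g+2}{g+1}$.
\end{corollary}

\begin{proof}
We may assume $g\geq1$.
Here $\Omega_\lambda$ is homeomorphic to the set of $V\in\Gr_{2g,4g}$ with $\dim(V\cap\R^{4i})\geq2i$ for all $i$.
Stratify it by the numbers
\[k_j=\dim(V\cap\R^{2j})-\dim(V\cap\R^{2j-2})\in\{0,1,2\}.\]
Each stratum is a vector bundle over the torus $\prod_j\Gr_{k_j,2}$, with fiber $\bigoplus_{i<j}\operatorname{Hom}(V_j,\R^2/V_i)$ over the point $(V_j)$.
If $k_j=1$, then the first Stiefel--Whitney class of this bundle on the $j$th circle is
\[\sum_{i<j}(2-k_i)+\sum_{i>j}k_i\equiv2g-1\equiv1\pmod2.\]
A torus has no cohomology with coefficients in a nontrivial local system of rank one.
So by the Thom isomorphism such a stratum has no compactly supported cohomology over $\kk$.
The remaining strata are the Schubert cells whose shapes come from a partition $\nu\subseteq(g,g-1,\dots,1)$ by replacing each box with a $2\times2$ square.
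Their dimensions $4|\nu|$ are all even, so the long exact sequences of the stratification give the formula.
\end{proof}

By Reisner's criterion~\cite{Reisner}, a triangulated compact PL manifold of dimension $d$ is Cohen-Macaulay over $\kk$ exactly when its reduced homology over $\kk$ vanishes below degree $d$.
The next corollary shows how far the Cohen-Macaulay property found in~\cite{Mac} extends.

\begin{corollary}
\label{cor:CM}
A triangulation of $X^g_{k,n}$ is Cohen-Macaulay over $\kk$ if and only if $g=0$, $k\in\{1,n-1\}$, or $(k,n)=(2,4)$.
\end{corollary}

\begin{proof}
If $g=0$, then $X$ is contractible.
If $k\in\{1,n-1\}$, then $X$ has dimension $n-1$ and is homotopy equivalent to $\mathbb{RP}^{\min\{2g,n-1\}}$.
In both cases the criterion holds.

Otherwise $X$ contains $\Omega_{(2,2)}\cong\Gr_{2,4}$.
On the double cover $S^2\times S^2$ of $\Gr_{2,4}$ the first Pontryagin class of the tautological bundle is the square of the Euler class, which is twice a generator.
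This class is restricted from $\Gr_{k,n}$, so $H^4(X,\kk)\neq0$.
Hence the criterion fails unless $k(n-k)=4$.
In that case $X=\Gr_{2,4}$, which has the homology of $S^4$ over $\kk$.
\end{proof}

\section{Networks on surfaces of genus zero}
\label{sec:planar}

We finish by comparing our spaces with those of~\cite{Mac}.
Let $\Sigma\subseteq\R^2$ be a surface of genus zero with $b$ boundary components.
Choose $b-1$ cuts which turn $\Sigma$ into a disk $T$.
The matrix $B(N,T)$ of a network on $\Sigma$ is given by~\eqref{eq:B}, with $\partial T$ used both to order the boundary vertices and to close up walks.
Edges are allowed to cross the cuts.
The set $\Gr^\Sigma_{k,n}$ consists of the resulting points for all positive weights and all choices of cuts.

\begin{theorem}
\label{thm:planar}
If $\Sigma$ has genus zero and $b$ boundary components, then
\[\Gr^\Sigma_{k,n}\subseteq X^{b-1}_{k,n}\subseteq\Gr_{k,n}^{\var\leq k-1+2(b-1)}.\]
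Both inclusions are equalities when $k=1$.
The second is strict when $k\geq3$, $b\geq2$, and $n\geq k+2(b-1)$.
\end{theorem}

\begin{proof}
Sources in~\cite{Mac} may have any degree, but they can be made univalent by inserting trees with edges of weight $1$.
After a reflection we may assume $\partial T$ is traversed clockwise.
We may also assume the cuts meet $\partial\Sigma$ at right angles.

For each cut attach an orientable band to $\Sigma$ joining the two endpoints of the cut.
This produces a surface $S$ of genus $b-1$.
Its boundary is obtained from $\partial T$ by replacing the two sides of each cut with the two sides of its band.
If a cut has turning angle $\theta$, draw its band with turning angle $\theta+2\pi$.
Including the corners, the two sides of the cut turn through $\pm\theta-\pi$, and the corresponding sides of the band turn through $\pm(\theta+2\pi)+\pi$.
These agree modulo $4\pi$.
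So every $r_P$ keeps its parity, and $B(N,T)$ is the boundary measurement matrix of $N$ on $S$.
This proves the first inclusion.
The second is Theorem~\ref{thm:clifford} with $a=0$.

For $k=1$ the outer sets are equal by~\cite[Theorem 4.5]{Mac}.
For the last assertion put $g=b-1$, and let $\mu$ have $k$ parts equal to $2g$.
Then $V_\mu\subseteq E_{k+2g}$, so its vectors have at most $k-1+2g$ sign changes.
However $\mu\not\subseteq\delta_g$, and so $V_\mu\notin X^g_{k,n}$.
\end{proof}

Thus all the inequalities of Theorem~\ref{thm:clifford} hold on $\Gr^\Sigma_{k,n}$ with $g=b-1$.
In particular, the equality between boundary measurement and bounded sign variation for one source does not extend to three or more sources.

\end{document}
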